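\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
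\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{0.5em}{0.5em}{}{}{\bfseries}{.}{.5em}{\thmnumber{#2.}\thmnote{ #3}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}

\title{Unramified Grothendieck--Serre without a presentation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{C}esnavi\v{c}ius and Fedorov proved the Grothendieck--Serre conjecture over unramified regular semilocal rings for reductive groups with totally isotropic adjoint quotient, and Liu removed the isotropy hypothesis. We give a short proof for all reductive groups. Both earlier arguments construct a relative curve on which a certain exceptional locus is finite over the base. We show that Liu's method of restricting to a graph still works when this locus is only quasi-finite. The curve may then be cut out in local coordinates, with no compactification or Bertini theorem. We also prove directly the one statement about torsors over the relative projective line that the argument needs. The only case of the conjecture that we assume is that of Dedekind rings.
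\end{abstract}

\maketitle
\tableofcontents

\section{The unramified case of the Grothendieck--Serre conjecture}

The subject of this article is the following conjecture, which grew out of questions of Serre \cite{Ser58} and Grothendieck \cite{Gro58}.

\begin{conj}[Grothendieck--Serre]\label{conj}
If $R$ is a regular semilocal ring and $G$ is a reductive $R$-group scheme, then every $G$-torsor over $R$ that has a section over the total ring of fractions $\Frac(R)$ is trivial.
\end{conj}

Our purpose is to give a simpler proof of its unramified case.

\begin{thm}[Theorem \ref{thm:final}]\label{thm:main}
If a Noetherian semilocal ring $R$ is flat and geometrically regular over a Dedekind ring $\cO$, then, for every reductive $R$-group $G$,
\[
\Ker\bigl(H^1(R,G)\to H^1(\Frac(R),G)\bigr)=\{*\}.
\]
\end{thm}

The statement is not new. It was reached in the following stages.
\begin{enumerate}[label=(\roman*)]
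\item Conjecture \ref{conj} was proved for tori by Colliot-Th\'el\`ene and Sansuc \cite{CTS87}, and in dimension $\le 1$ by Nisnevich \cite{Nis84} and Guo \cite{Guo22}.
\item For $\cO$ a field, Theorem \ref{thm:main} is due to Fedorov and Panin \cite{FP15}, \cite{Pan20}, who built on \cite{CTO92} and \cite{PSV15}.
\item For general $\cO$, quasi-split groups were treated in \cite{Ces22}, and groups defined over $\cO$ in \cite{GL23}.
\item The case when $G^{\mathrm{ad}}$ is totally isotropic is the main result of \v{C}esnavi\v{c}ius and Fedorov \cite[Theorem 1.2]{CF23}.
\item The general case is due to Liu \cite{Liu26}, who takes \cite[Proposition 2.8 and Theorem 3.5]{CF23} as inputs.
\end{enumerate}

The proofs in (iv) and (v) have the same outline. First, a generically trivial torsor $E$ is joined to the trivial one by a family over an open of $\bP^1_R$. Next, this family is pulled back to a relative curve over $R$ and descended to an open of a second projective line. Finally, it is used to produce a torsor over all of $\bP^1_R$, to which one applies the theorem that such a torsor has the same restriction to every section (Panin--Stavrova \cite{PS}, and \cite[Theorem 3.5]{CF23}). For the last step, both proofs need the locus of the curve over which the family is incomplete to be \emph{finite} over $R$. This is a global condition, and much of the work goes into achieving and preserving it.

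We keep this outline, which is due to \v{C}esnavi\v{c}ius and Fedorov, and simplify it in three ways.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Finiteness is not needed.} Liu's key idea \cite[\S3]{Liu26} is to restrict the family to the graph of a high power of a function. The restriction extends across the boundary of the curve by a dilation argument in the style of Quillen. Our main observation, Proposition \ref{prop:graph}, is that the high power also keeps the graph inside the domain of the family near the boundary. The set where the graph leaves this domain is therefore proper over $R$, so it is empty once its closed fibers are. This allows a quasi-finite exceptional locus.

\item \emph{The geometry becomes local.} Unlike finiteness, quasi-finiteness survives shrinking the curve. So we may cut the curve out by local coordinates, and do so inside the scheme of isomorphisms that makes the group constant. On each closed fiber the exceptional locus is then a single rational point. One statement, Proposition \ref{prop:curve}, thus replaces the presentation lemma \cite[Proposition~2.3]{CF23} (with the compactifications, Bertini theorems, and weighted blowups behind it), the equating of groups over finite \'etale covers, and the embedding results \cite[Lemmas 2.4, 2.6, and 2.7]{CF23}.

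\item \emph{One modification suffices over $\bP^1$.} As in \cite{FP15}, we modify torsors along a finite \'etale divisor. We first pull back by a polynomial that sends this divisor to a section along which the torsor is trivial. The resulting Proposition \ref{prop:line} treats all reductive groups at once. Its proof needs no moduli of bundles, gerbes, or Borel--Tits theory, and we do not use the theorem of Panin--Stavrova.
\end{enumerate}

\begin{pp}[Notation and conventions]
Fields count as Dedekind rings. Reductive groups have connected fibers, and torsors are right torsors. We write $\rad(G)$ for the radical of a reductive group $G$ and $\Gsc$ for the simply connected cover of its derived group.

The \emph{closed fibers} of a scheme over a semilocal ring $A$ are its fibers over the maximal ideals, and $k$ always ranges over the residue fields at these ideals. By properness, a closed subset of $\bP^1_A$ with empty closed fibers is empty. We write $0$ and $\infty$ for the standard sections of $\bP^1_A$. A nonconstant monic $g\in A[t]$ defines an $A$-finite closed subscheme $\{g=0\}\subset\bP^1_A$ and a morphism $g\colon\bP^1_A\to\bP^1_A$ that fixes $\infty$.
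\end{pp}

\begin{pp}[Results used without proof]\label{inputs}
Besides Popescu's theorem \cite[Tag 07GC]{SP} and basic scheme theory, we use the following.
\begin{enumerate}[label=(\alph*)]
\item\label{in:ded} Conjecture \ref{conj} holds for semilocal Dedekind rings \cite[Theorem 1]{Guo22}.

\item\label{in:field} For a reductive group $G$ over a field $k$, every Zariski locally trivial $G$-torsor over $\bP^1_k$ is induced from $\sO(1)$ by a cocharacter $\bG_{m,k}\to G$; see \cite[Corollary 3.5]{Ans18} or \cite{Gil02}. By \ref{in:ded}, this applies to every generically trivial $G$-torsor over $\bP^1_k$.

\item\label{in:groups} The scheme of isomorphisms between two reductive $S$-groups is $S$-smooth and is affine over a separated \'etale $S$-scheme \cite[XXIV, \S1]{SGA3}. A reductive group over a regular semilocal ring splits over a finite \'etale cover \cite[XXIV, 4.1.5--4.1.6]{SGA3}. Over an affine base, the quotient of $\GL_r$ by a closed reductive subgroup is affine \cite[Theorems 9.4.1 and 9.7.5]{Alp14}. The group of points of a split, semisimple, simply connected group over a field is generated by the root subgroups \cite[\S5]{Ste68}.

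\item\label{in:hensel} A pair $(S,I)$ is Henselian if and only if $1+I\subset S^\times$ and every polynomial $z^n(z-1)+a_nz^n+\dots+a_0$ with $n\ge1$ and $a_i\in I$ has a root in $1+I$. This holds if $S$ is $I$-adically complete. For a Henselian pair, every $S/I$-point of a smooth affine $S$-scheme lifts to an $S$-point. See \cite[Tags 09XI and 07M7]{SP}.

\item\label{in:patch} Let $Y$ be a closed subscheme of a Noetherian scheme $S$, and let $S'\to S$ be either an \'etale map that is an isomorphism over $Y$, or the spectrum of the completion along $Y$ of an affine open containing $Y$. Torsors over $S$ under a smooth affine group are equivalent to triples consisting of a torsor over $S'$, a torsor over $S\setminus Y$, and an isomorphism between their pullbacks to $S'\times_S(S\setminus Y)$. In particular, sections of torsors patch. This is Nisnevich descent in the first case and formal gluing in the second; see \cite{MB96} and \cite[Lemma 2.2.11]{BC22}.
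\end{enumerate}
\end{pp}

\section{Passing to an open of $\bP^1_R$ by a local construction}

The goal of this section is Proposition \ref{prop:curve}, which we will use twice to move torsors from a smooth $\cO$-scheme to an open of $\bP^1_R$. The second half of its proof is the argument with Zariski's Main Theorem that underlies Lindel's lemma \cite{Lin81} and \cite[Lemmas 2.4 and 2.7]{CF23}, in the easy case of a rational point.

\begin{pp}[The setting]\label{setting}
Let $\cO$ be a semilocal Dedekind domain, let $X$ be an integral, smooth, affine $\cO$-scheme of positive relative dimension, and let $R$ be the semilocal ring of $X$ at finitely many points. An element of $R$ is \emph{primitive} if it vanishes at no generic point of any $\cO$-fiber of $\Spec R$. These points are finite in number and have height $\le1$, so inverting all the primitive elements of $R$ gives a semilocal Dedekind domain $D$.
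\end{pp}

\begin{prop}\label{prop:curve}
In the setting of \S\ref{setting}, let $\sG$ be a reductive $X$-group, set $G=\sG_R$, and let $f$ be a function on $X$ that is primitive in $R$. There are an $R$-scheme $C$ with a section $s\in C(R)$, an open $W\subset\bP^1_R$, a closed subscheme $Y\subset W$, and morphisms
\[
X\xleftarrow{\ q\ }C\xrightarrow{\ \varphi\ }W
\]
with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{c:group} The map $q\circ s$ is the canonical one, and there is an isomorphism $q^*\sG\cong G\times_RC$ that is the identity along $s$.
\item\label{c:exc} The map $\varphi$ is an \'etale $R$-morphism with $\varphi\circ s=\infty$, it is an isomorphism over $Y$, and $q^*f$ is invertible on $C\setminus\varphi^{-1}(Y)$.
\item\label{c:W} The open $W$ contains $0$ and $\infty$, and its complement in $\bP^1_R$ has codimension $\ge2$.
\item\label{c:Y} The subscheme $Y$ is disjoint from $0$, and its closed fibers are supported at $\infty$.
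\end{enumerate}
\end{prop}

\begin{proof}
Consider the scheme $\Isom(\mathrm{pr}_1^*\sG,\mathrm{pr}_2^*G)$ over $X\times_\cO\Spec R$. The diagonal and the identity of $G$ give it an $R$-point $s$. By \S\ref{inputs}\,\ref{in:groups}, this scheme is smooth over $X\times_\cO\Spec R$, and it is affine over a separated \'etale scheme, whose quasi-compact opens are quasi-affine. So the finitely many closed points of $s$, and hence all of $s$, lie in a connected affine open $C$. With $q$ the projection to $X$, we have \ref{c:group}, and this persists for any subscheme of $C$ that contains $s$. Below, to \emph{shrink} $C$ is to replace it by a connected affine open neighborhood of $s$. This can be done inside any open that contains the closed points $s_k$ of $s$. We write $f$ also for $q^*f$.

The scheme $C$ is $R$-smooth of some relative dimension $r\ge1$, and
\begin{equation}\label{eq:germ}
f\ne0\quad\text{in each of the regular local rings }\sO_{C_k,\,s_k}.
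\end{equation}
Indeed, if $k=R/\fm$ and $\fm$ lies over $\fp\subset\cO$, then $\sO_{C_k,\,s_k}$ is faithfully flat via $q$ over $R_\fm/\fp R_\fm$, in which the primitive element $f$ is nonzero. Shrink $C$ so that the ideal of $s$ has generators $\tau_1,\dots,\tau_r$. They form a regular system of parameters of each $\sO_{C_k,\,s_k}$. If $r\ge2$, then the $\tau_1-\tau_2^m$ for $m\ge1$ are pairwise nonassociate primes in each of these rings, so for large $m$ they divide $f$ in none of them. For such an $m$, the hypersurface $\{\tau_1=\tau_2^m\}$ is $R$-smooth along $s$ and still satisfies \eqref{eq:germ}. By induction, we may assume that $r=1$, so that $s$ is cut out by one function $\tau$.

Set $Y=\{\tau^2f=0\}\subset C$. By \eqref{eq:germ}, each $s_k$ is isolated in $Y_k$. Since the quasi-finite locus is open, we may shrink $C$ so that $Y$ is $R$-quasi-finite and each $Y_k$ is supported at $s_k$. By Zariski's Main Theorem, $Y$ is open in the spectrum of a finite $R$-algebra $B$. Each $Y_k$ is then open and closed in $\Spec(B\otimes_Rk)$. Choose a $b\in B$ that, for every $k$, equals $\tau$ on $Y_k$ and $1$ on the rest of $\Spec(B\otimes_Rk)$. Its value along $s$ lies in the Jacobson radical of $R$, so we may subtract this value to make $b$ vanish along $s$.

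Lift $b|_Y$ to a function $\varphi\colon C\to\bA^1_R$. Then $\varphi\circ s=0$, and $\varphi\equiv\tau\bmod\tau^2$ on each $C_k$, so $\varphi$ is \'etale along $s$. The subring $R[b]\subset B$ defines an $R$-finite closed subscheme $Z=\Spec R[b]$ of $\bA^1_R$. For each maximal ideal $\fm\subset R$, the choice of $b$ gives $B/(\fm,b)B=R/\fm$. So, by the Nakayama lemma, $\Spec B\to Z$ is an isomorphism over a neighborhood of the zero section. We may therefore shrink $C$, keeping $Z$ fixed, so that $\varphi$ is \'etale and restricts to an open immersion $Y\hookrightarrow Z$. The closed immersion $Y\hookrightarrow\varphi^{-1}(Z)$ is now a map of \'etale $Z$-schemes, so it is open. After shrinking once more, $Y=\varphi^{-1}(Z)$.

Identify $Y$ with its image in $Z$, let $\overline Y\subset Z$ be its closure, and set $W=\bP^1_R\setminus(\overline Y\setminus Y)$. Since $Z$ is closed in $\bP^1_R$, this is an open in which $Y$ is closed. It contains $\varphi(C)$, and $W\setminus Y$ contains $\infty$. The points outside $W$ are proper specializations of points of $Y$, so they have height $\ge2$. The coordinate change $t\mapsto t^{-1}$ now gives \ref{c:exc}--\ref{c:Y}.
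\end{proof}

\section{Passing from an open of $\bP^1_A\times_A\bP^1_A$ to $\bP^1_A$ along a graph}

The subscheme $Y$ of Proposition \ref{prop:curve} need not be closed in $\bP^1_R$, so a torsor over $W$ that is trivial away from $Y$ has no evident extension to $\bP^1_R$. Proposition \ref{prop:graph} gets around this when the torsor belongs to a suitable family. We begin with a form of the implicit function theorem. Results of this kind are well known; compare \cite[\S5.4]{GR03} and \cite[\S2]{BC22}. What matters for us is that the torsor is given only near the zero section.

\begin{lemma}\label{lem:ift}
Let $\Lambda$ be a ring that is $g$-adically complete for a nonzerodivisor $g$, set $L=\Lambda[\frac1g]$, and let $G$ be a smooth affine $L$-group. Let $\Omega\subset\Spec L[\lambda]$ be an open containing $\{\lambda=0\}$, and let $\sQ$ be a $G$-torsor over $\Omega$ that is trivial along $\{\lambda=0\}$. For some $N>0$, the section $\{\lambda=g^N\}$ lies in $\Omega$ and $\sQ$ is trivial along it.
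\end{lemma}

\begin{proof}
Set $x_j=\lambda/g^j$ and consider the following increasing unions inside $L\ps{\lambda}$:
\[
S=\bigcup_{j\ge0}\Lambda\ps{x_j}[\tfrac1g]\qquad\text{and}\qquad I=\bigcup_{j\ge0}x_j\Lambda\ps{x_j}.
\]
Since $x_j/g=x_{j+1}$, the set $I$ is the kernel of the constant term map $S\to L$. The criterion in \S\ref{inputs}\,\ref{in:hensel} involves only finitely many elements of $I$ at a time, and it holds for each pair $(\Lambda\ps{x_j},(x_j))$. So $(S,I)$ is Henselian. In particular, all the closed points of $\Spec S$ lie in $\Spec(S/I)$, so $\Spec S\to\Spec L[\lambda]$ factors through $\Omega$. By \S\ref{inputs}\,\ref{in:hensel}, this map lifts to $\sQ$.

The scheme $\sQ$ is locally of finite presentation over $L[\lambda]$, so it already has a point with values in some $L[\lambda]$-algebra $\Lambda\ps{x_j}[\frac1g]$. Since $\Lambda$ is complete, we may substitute $g$ for $x_j$. This gives an $L$-point of $\sQ$ above $\{\lambda=g^{j+1}\}$, which proves both claims.
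\end{proof}

\begin{prop}\label{prop:graph}
Let $G$ be a smooth affine group over a Noetherian semilocal ring $A$, let $W\subset\bP^1_A$ be an open containing $\infty$, and let $Y\subset W$ be a closed subscheme whose closed fibers are supported at $\infty$. Let $V\subset W\times\bP^1$ be an open that contains
\[
(W\setminus Y)\times\bP^1,\qquad W\times\{0\},\qquad\text{and the $A$-point }(\infty,\infty),
\]
and let $\sQ$ be a $G$-torsor over $V$ that is trivial over each of the first two. There is a $G$-torsor $\sE$ over $\bP^1_A$ that is trivial along $0$, is generically trivial on every closed fiber, and satisfies $\sE|_\infty\simeq\sQ|_{(\infty,\infty)}$.
\end{prop}

\begin{proof}
The complement of $W$ is closed in $\bP^1_A$ and lies in $\bA^1_A$, so it is $A$-finite. Hence some monic $g\in A[t]$ vanishes on it, and after multiplying by $t$ we have $g(0)=0$. Set $W'=\bP^1_A\setminus\{g=0\}\subset W$, let $\Lambda$ be the $g$-adic completion of $A[t]$, and set $L=\Lambda[\frac1g]$. Apply Lemma \ref{lem:ift} to the base change of $V\cap(W\times\bA^1)$ along $\Spec L\to W$. We get an $N>0$ such that the graph
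\[
\gamma=(\mathrm{id},\,g^N)\colon W'\to W\times\bP^1
\]
maps $\Spec L$ into $V$ and such that the pullback of $\sQ$ to $\Spec L$ is trivial.

We claim that the closed subset $\Sigma=W'\setminus\gamma^{-1}(V)$ of $W'$ is empty. Its closed fibers are empty: for a point $w$ of $W'_k$, either $w\notin Y$, or $w=\infty$ and $\gamma(w)=(\infty,\infty)$. So it suffices to show that $\Sigma$ is closed in $\bP^1_A$, that is, that no point of $\Sigma$ specializes into $\{g=0\}$. The map $\Spec\Lambda\to\bP^1_A$ is flat and its image contains $\{g=0\}$. By going down, every point of $W'$ that specializes into $\{g=0\}$ lies in the image of $\Spec L$. By the choice of $N$, this image misses $\Sigma$, and the claim follows.

Thus $\gamma^*\sQ$ is a torsor over all of $W'$. It is trivial over $L$, so it patches with the trivial torsor over $\Lambda$ to give a torsor $\sE$ over $\bP^1_A$. Since $g(0)=0$, this $\sE$ is trivial along $0$. It is also trivial over $W'\setminus Y$, which contains the generic point of every closed fiber. Finally, $\gamma\circ\infty=(\infty,\infty)$.
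\end{proof}

\begin{rem}
In \cite[\S3]{Liu26}, the counterpart of $Y$ is $A$-finite, so it stays away from the boundary of $W$. One can then choose a map to $\bP^1_A$ that sends all of $Y$ to one section and the boundary to another, and its graph lies in $V$ by construction. No such map exists once the closure of $Y$ meets the boundary. The second paragraph of the proof takes its place.
\end{rem}

\section{Trivializing torsors over $\bP^1_A$ away from a splitting divisor}\label{sec:line}

In this section, $G$ is a reductive group over a regular semilocal domain $R$. The goal is Proposition~\ref{prop:line}. We first recall two standard facts, for which see \cite[Proposition 9.6]{PSV15} and \cite[th\'eor\`eme~6.13]{CTS79}, together with their short proofs.

\begin{lemma}\label{lem:standard}
Let $A$ be a Noetherian semilocal $R$-algebra.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{s:rigid} A $G$-torsor over $\bP^1_A$ that is trivial along $0$ and on the closed fibers is trivial.
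\item\label{s:extend} If $A$ is a Dedekind domain, then every $G$-torsor over an open of $\bP^1_A$ whose complement has codimension $\ge2$ extends to $\bP^1_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction of scalars from a finite \'etale splitting cover gives a closed embedding $G\hookrightarrow\GL_r$, and $\GL_r/G$ is affine by \S\ref{inputs}\,\ref{in:groups}. A $G$-torsor amounts to a vector bundle $\sV$ of rank $r$ with a section of the associated $(\GL_r/G)$-bundle.

In \ref{s:rigid}, we have $H^1(\bP^1_k,\sV_k)=0$. By cohomology and base change, trivializations of the $\sV_k$ lift to a map $\sO^r\to\sV$. Its degeneracy locus has empty closed fibers, so it is an isomorphism. The section is then a morphism from $\bP^1_A$ to the affine scheme $\GL_r/G$, so it factors through $\Spec A$. The torsor is therefore pulled back from $A$, and it is trivial along $0$.

In \ref{s:extend}, the scheme $\bP^1_A$ is regular of dimension $\le2$, so a reflexive extension of $\sV$ is a vector bundle. The section extends by normality, because $\GL_r/G$ is affine.
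\end{proof}

The next lemma is the only place where finite residue fields need attention. The device is Panin's \cite{Pan20}, and it also appears in the proof of \cite[Theorem 3.5]{CF23}.

\begin{lemma}\label{lem:divisor}
There is a nonconstant monic $P\in R[t]$ with $P(0)\in R^\times$ such that $R[t]/(P)$ is \'etale over $R$ and splits $G$.
\end{lemma}

\begin{proof}
Let $R'$ be a finite \'etale $R$-algebra of degree $r>0$ that splits $G$. Fix an $m\ge2$ such that, over each finite $k$, there are at least $r$ monic irreducible polynomials of every degree $\ge m$. Choose a monic $Q\in R'[x]$ of degree $m$ that is irreducible modulo the maximal ideals with finite residue field and is separable modulo the other maximal ideals. Then $R''=R'[x]/(Q)$ is finite \'etale over $R$ of degree $rm$.

Each $k$-algebra $R''\otimes_Rk$ is generated by a unit. For infinite $k$, this holds for every finite \'etale algebra. For finite $k$, the algebra is a product of at most $r$ fields of degree $\ge m$, and these have generators with distinct minimal polynomials. Lift these units to a unit $\theta\in R''$. By the Nakayama lemma, $1,\theta,\dots,\theta^{rm-1}$ is an $R$-basis of $R''$, so we may let $P$ be the characteristic polynomial of $\theta$.
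\end{proof}

\begin{pp}[The divisor $T$ and the map $\psi$]\label{psi}
Fix such a $P$ and let $n$ be its degree. Fix an integer $e\ge2$ that kills the kernel of the central isogeny $\rad(G)\times\Gsc\to G$. Set
\[
T=\{P=0\}\subset\bP^1_R\qquad\text{and}\qquad\psi=t^{(e-1)n}P(t)\colon\bP^1_R\to\bP^1_R.
\]
The divisor $T$ is disjoint from $0$ and $\infty$. The map $\psi$ fixes $0$ and $\infty$, sends $T$ to $0$, and satisfies $\psi^*\sO(1)\cong\sO(en)\cong\sO(T)^{\otimes e}$.
\end{pp}

In the proof below, the modification by loops lifted from the closed fibers comes from \cite{FP15}. Pulling back along a finite self-map of $\bP^1$ to remove the obstruction coming from the fundamental group of $G$ is also a known device; see \cite{Fed22} and \cite[\S3]{CF23}. It will be important that $T$ and $\psi$ are defined over $R$ and do not depend on $A$ or $\sE$.

\begin{prop}\label{prop:line}
Let $A$ be a Noetherian semilocal $R$-algebra and let $\sE$ be a $G$-torsor over $\bP^1_A$ that is trivial along $0$ and is generically trivial on every closed fiber. Then $\psi^*\sE$ is trivial over $\bP^1_A\setminus T_A$. In particular, $\sE|_\infty$ is trivial.
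\end{prop}

\begin{proof}
Set $\sF=\psi^*\sE$ and $B=A[t]/(P)$. Since $B$ is $A$-\'etale, the completion of $A[t]$ along $T_A$ is $B\ps{P}$. Since $\psi$ sends $T$ to $0$, the torsor $\sF$ is trivial over $B$, so it has a section $\beta$ over $B\ps{P}$ by \S\ref{inputs}\,\ref{in:hensel}. For $h\in G(B\ls{P})$, let $\sF_h$ be the torsor obtained by patching $\sF|_{\bP^1_A\setminus T_A}$ with the trivial torsor over $B\ps{P}$ along the section $\beta h$. It is trivial along $0$. By Lemma \ref{lem:standard}\,\ref{s:rigid}, it suffices to find an $h$ for which $\sF_h$ is trivial on the closed fibers.

By \S\ref{inputs}\,\ref{in:field}, each $\sE_k$ is induced from $\sO(1)$ by a cocharacter $\mu_k$ of $G_k$. So $\sF_k$ is induced from $\sO(T_k)$ by $\mu_k^e$. The line bundle $\sO(T_k)$ is generated by $1$ away from $T_k$ and by $P^{-1}$ near $T_k$. The first generator gives a section $\alpha_k$ of $\sF_k$ over $\bP^1_k\setminus T_k$. The second gives a section over $B_k\ps{P}$, which we write as $\beta c_k$ with $c_k\in G(B_k\ps{P})$. Over $B_k\ls{P}$, we get
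\[
\alpha_k=\beta c_k\,\mu_k^e(P)=\beta h_kc_k,\qquad\text{where}\quad h_k=c_k\,\mu_k^e(P)\,c_k^{-1}.
\]
If $h$ reduces to $h_k$, then $\alpha_k$ extends to a section of $\sF_h$ over $\bP^1_k$. So it remains to lift the tuple $(h_k)_k$ along the surjection
\begin{equation}\label{eq:surj}
B\ls{P}\twoheadrightarrow\prod_kB_k\ls{P}=\prod_yk_y\ls{P},
\end{equation}
where $y$ ranges over the closed points of $T_A$ and $k_y$ is the residue field of $y$.

The $e$-th power map of a maximal torus of $G_k$ factors through the preimage of this torus in $\rad(G_k)\times\Gsc_k$. Hence $\mu_k^e=\rho_k\nu_k$, where $\rho_k$ is a cocharacter of $\rad(G_k)$ and $\nu_k$ comes from a cocharacter of $\Gsc_k$. Accordingly,
\[
h_k=\rho_k(P)\cdot c_k\,\nu_k(P)\,c_k^{-1},
\]
and we lift the two factors separately.

The conjugation action of $G$ lifts to $\Gsc$, so the second factor comes from $\Gsc(B_k\ls{P})$. The group $G_B$ is split. Thus, by \S\ref{inputs}\,\ref{in:groups}, the tuple of second factors is a finite product of points of root subgroups of $G_B$ with values in the target of \eqref{eq:surj}. Root subgroups are isomorphic to $\bG_a$, so these points lift.

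For the first factor, let $T'$ be a connected component of $T_A$ and let $\chi$ be a character of $G_{T'}$. The line bundle on $\bP^1_{T'}$ induced from $\sE$ by $\chi$ has the same degree on all the fibers. At a closed point $y\in T'$ above $k$, this degree is $\langle\chi,\mu_k\rangle=\frac1e\langle\chi,\rho_k\rangle$, where the pairings are computed over $k_y$. The characters of the split group $G_{T'}$ form a subgroup of finite index in the character lattice of the split torus $\rad(G_{T'})$. So the $(\rho_k)_{k_y}$ for $y\in T'$ are the fibers of one cocharacter of $\rad(G_{T'})$. Letting $T'$ vary, we obtain a cocharacter $\rho$ of $\rad(G_B)$ such that $\rho(P)$ lifts every $\rho_k(P)$.
\end{proof}

\section{Unramified Grothendieck--Serre for all reductive groups}

We now combine the three propositions. The first step joins a generically trivial torsor to the trivial one by a family that becomes trivial after inverting a primitive element. It is a variant of \cite[Proposition 2.8]{CF23} and of its refinement in the proof of \cite[Theorem 4.3]{CF23}.

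\begin{prop}\label{prop:family}
In the setting of \S\ref{setting}, let $G$ be a reductive $R$-group and let $E$ be a generically trivial $G$-torsor over $R$. There are an open $U\subset\bP^1_R$ containing $0$ and $\infty$, a $G$-torsor $\sF$ over $U$, and a primitive $f\in R$ such that
\[
\sF|_\infty\simeq E,\qquad\sF|_0\text{ is trivial},\qquad\text{and}\qquad\sF\text{ is trivial over }U_{R[1/f]}.
\]
\end{prop}

\begin{proof}
By \S\ref{inputs}\,\ref{in:ded}, the torsor $E$ is trivial over $D$, and so over $R[1/f_1]$ for some primitive $f_1$. After shrinking $X$ around $\Spec R$, the data of $G$, $E$, $f_1$, and this trivialization spread out to $X$. Apply Proposition~\ref{prop:curve} to $f_1$. The pullback $q^*E$ is a $G$-torsor over $C$ that is trivial away from $\varphi^{-1}(Y)$. It patches with the trivial torsor over $W\setminus Y$ to give a $G$-torsor $\sE$ over $W$. We have $\sE|_\infty\simeq s^*q^*E\simeq E$, and $\sE$ is trivial over the neighborhood $W\setminus Y$ of $0$.

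By Lemma \ref{lem:standard}\,\ref{s:extend}, the restriction of $\sE$ to $W_D$ extends to $\bP^1_D$. The extension is trivial in a neighborhood of $0$, so Proposition \ref{prop:line} applies to it with $A=D$. With $T$ and $\psi$ as in \S\ref{psi}, set
\[
U=\psi^{-1}(W)\setminus T\qquad\text{and}\qquad\sF=(\psi^*\sE)|_U.
\]
Then $U$ contains $0$ and $\infty$, and $\sF$ agrees with $\sE$ along these sections. Moreover, $\sF$ is trivial over $U_D$, and hence over $U_{R[1/f]}$ for some primitive $f$.
\end{proof}

The second step applies Proposition \ref{prop:curve} again, this time to the whole family.

\begin{thm}\label{thm:final}
Let $R$ be a Noetherian semilocal ring, flat and geometrically regular over a Dedekind ring $\cO$, and let $G$ be a reductive $R$-group. Every $G$-torsor $E$ over $R$ that is trivial over $\Frac(R)$ is trivial.
\end{thm}

\begin{proof}
The ring $R$ is regular. By passing to factors and localizing $\cO$, we may assume that $R$ and $\cO$ are semilocal domains. By Popescu's theorem, $R$ is a filtered colimit of smooth $\cO$-algebras. The group $G$, the torsor $E$, and a trivialization of $E$ over $R[1/a]$ for some $a\ne0$ descend to one of these algebras. Let $X$ be the connected component of its spectrum that receives $\Spec R$. We may replace $R$ by the semilocal ring of $X$ at the images of the closed points of $\Spec R$. If $X$ has relative dimension $0$, then \S\ref{inputs}\,\ref{in:ded} applies. So we may assume that we are in the setting of \S\ref{setting}.

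Take $U$, $\sF$, and $f$ from Proposition \ref{prop:family}. Choose a section $\sigma_0$ of $\sF|_0$ and a section $\sigma$ of $\sF$ over $U_{R[1/f]}$. After multiplying $\sigma$ by an element of $G(R[1/f])$, we have
\begin{equation}\label{eq:match}
\sigma|_0=\sigma_0\quad\text{over }R[1/f].
\end{equation}
Shrink $X$ around $\Spec R$ so that $G$, $f$, $U$, $\sF$, $\sigma$, and $\sigma_0$ spread out to $X$, with $U\subset X\times\bP^1$ containing $0$ and $\infty$ and with \eqref{eq:match} still valid. Apply Proposition \ref{prop:curve} to $f$ to get new $C$, $s$, $q$, $\varphi$, $W$, and $Y$, and identify $Y$ with $\varphi^{-1}(Y)$. Let $U_C\subset C\times\bP^1$ and $U_Y\subset Y\times\bP^1$ be the base changes of $U$ along $q$, and consider the open
\[
V=(W\times\bP^1)\setminus\bigl((Y\times\bP^1)\setminus U_Y\bigr).
\]
It contains $W\times\{0\}$ and $W\times\{\infty\}$. The \'etale map $\varphi\times\mathrm{id}\colon U_C\to V$ is an isomorphism over the closed subscheme $U_Y\subset V$, whose complement is $(W\setminus Y)\times\bP^1$.

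By Proposition \ref{prop:curve}\,\ref{c:group}--\ref{c:exc}, the pullback of $\sF$ to $U_C$ is a $G$-torsor, and $\sigma$ trivializes it away from $U_Y$. We patch it along $\sigma$ with the trivial torsor over $(W\setminus Y)\times\bP^1$ and obtain a $G$-torsor $\sQ$ over $V$. By \eqref{eq:match}, the section $q^*\sigma_0$ over $C\times\{0\}$ patches with the unit section over $(W\setminus Y)\times\{0\}$, so $\sQ$ is trivial over $W\times\{0\}$. Since $\varphi\circ s=\infty$ and $q\circ s$ is the canonical map, $\sQ|_{(\infty,\infty)}\simeq E$.

Proposition \ref{prop:graph} now gives a $G$-torsor $\sE$ over $\bP^1_R$ that is trivial along $0$, is generically trivial on the closed fibers, and has $\sE|_\infty\simeq E$. By Proposition \ref{prop:line} with $A=R$, the torsor $E$ is trivial.
\end{proof}

\end{document}
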